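\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{exa}{Example}
\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sN}{\mathcal N}
\newcommand{\Hm}{\mathscr H^m}
\newcommand{\RL}{R_{\mathrm L}}
\newcommand{\RS}{R_{\mathrm{SLB}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Localized Shannon Lower Bound\\ for General Sets and Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
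\maketitle

\begin{abstract}
This paper studies the rate-distortion function of i.i.d.\ sources on manifolds, fractal sets, and other singular sets. Riegler, Koliander, and B\"olcskei bounded this function from below through the worst-case mass that a reference measure gives to small balls. We derive a bound in which the worst case is localized at the source point. It is never smaller than theirs and needs no subregularity. Take the source distribution as reference measure and the $k$-th power of a metric as distortion. The bound is then accurate to a factor $\max(2,2^k)$ in distortion for every source with finite rate-distortion function, and in $\R^d$ it is accurate to an additive constant in rate. Its gap vanishes at low distortion for all such sources in $\R^d$ that are rectifiable and not discrete, for every norm and every mixture of dimensions. For Euclidean distance and noninteger dimension $m$, localization gains, at arbitrarily small distortions, a positive constant that depends only on $m$ and $k$. On self-similar sets of positive Hausdorff measure, we show that the gap of the earlier bound is asymptotically constant or log-periodic and does not depend on the density of the source. We illustrate the results with a source of mixed dimension and with the middle third Cantor set.
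\end{abstract}

\section{Introduction and Mathematical Setup}
This paper studies the rate-distortion (R-D) function of sources that are neither discrete nor continuous. Such sources arise whenever data obey constraints, as for directions, subspaces, and matrices of low rank, or repeat their structure across scales.

Let $X$ have distribution $P$ on a measurable space $\X$, let $\Y$ be a second measurable space, and let $\rho\colon\X\times\Y\to[0,\infty]$ be a measurable distortion function. The R-D function is
\begin{equation}
R(D)=\inf_{Y:\ \E[\rho(X,Y)]\le D}I(X;Y).
\end{equation}
A $\sigma$-finite measure $\mu$ is a \emph{reference measure} for $X$ if $P$ has a density $f$ with respect to $\mu$ and $h_\mu(X)=-\E[\log f(X)]$ is finite. In particular, $P$ is a reference measure, with $h_P(X)=0$. Each reference measure yields a Shannon lower bound \cite{kprh,kostina,rkb18}
\begin{equation}\label{eq:slb}
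\RS(D)=h_\mu(X)-\inf_{s\ge0}\Big(sD+\log\sup_{y\in\Y}\nu(s,y)\Big),\qquad
\nu(s,y)=\int e^{-s\rho(x,y)}\dd\mu(x).
\end{equation}

Fix $k>0$ and put $\B(y,\delta)=\{x:\rho(x,y)<\delta^k\}$. We call $\mu$ \emph{subregular} of dimension $m>0$ if there are $c>0$ and $\delta_0\in(0,\infty]$, with $\delta_0=\infty$ or $\mu(\X)<\infty$, such that
\begin{equation}\label{eq:sub}
\mu(\B(y,\delta))\le c\delta^m\quad\text{for all $y\in\Y$ and $\delta\in(0,\delta_0)$}.
\end{equation}
For such $\mu$, Riegler, Koliander, and B\"olcskei \cite[Theorem 1]{rkb18} (see also \cite{rkb23}) showed under mild assumptions on $\rho$ that $R\ge\RS\ge\RL$, where
\[
\RL(D)=h_\mu(X)-\inf_{s>0}\bigg(sD+\log\frac{c\,\Gamma(1+\frac mk)+(c'-c)\int_{s\delta_0^k}^\infty\tau^{m/k}e^{-\tau}\dd\tau}{s^{m/k}}\bigg)
\]
and $c'=\max(c,\mu(\X)\delta_0^{-m})$. Dropping the integral gives
\begin{equation}\label{eq:RL}
\RL(D)\le h_\mu(X)+\frac mk\log\frac{m}{keD}-\log\Big(c\,\Gamma\Big(1+\frac mk\Big)\Big).
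\end{equation}
Equality holds if $c'=c$, and the choice $s=m/(kD)$ shows that it always holds up to $o(1)$ as $D\to0$.

How far these bounds are from $R(D)$ is known in special cases. The leading term of $R(D)$ is governed by the information dimension \cite{kd}. Expansions up to $o(1)$ are available for continuous sources of finite differential entropy \cite{lz,koch}, for discrete-continuous mixtures \cite{rb}, and, under squared error, for sources on unions of affine subspaces \cite{car}. The uniform distribution on a sphere was solved exactly under squared error in \cite{dc}. For self-similar distributions, the abstract of the thesis \cite{taguchi} reports that the Shannon lower bound is in general not asymptotically tight. There are also results on related problems. The asymptotics of fixed-rate quantization are known for rectifiable measures \cite{aydin} and for self-similar measures \cite{gl,potz}, and an excess-distortion problem with a perception constraint on compact manifolds is treated in \cite{wu}.

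\emph{Contributions.}
The supremum in \eqref{eq:slb} and the constant in \eqref{eq:sub} charge every source point for the most concentrated part of $\mu$. We replace \eqref{eq:slb} by a localized bound $R_\mu\ge\RS\ge\RL$. For $\mu=P$ it comes with an accuracy guarantee for every source on a metric space (Theorem~\ref{thm:bound}), and it is asymptotically tight for rectifiable sources (Theorem~\ref{thm:tight}). The resulting expansion of $R(D)$ up to $o(1)$ requires no smoothness, compactness, subregularity, or finite entropy. For sources of mixed dimension the gain over $\RS$ can be unbounded, whichever fixed reference measure is used in $\RS$. For noninteger $m$ we show that $R_\mu$ improves on $\RL$ for \emph{every} source in Euclidean space, by an amount that does not depend on the ambient dimension (Theorem~\ref{thm:gap}). Finally, we determine the form of $R(D)$ up to $o(1)$ on self-similar sets (Theorem~\ref{thm:ss}). All proofs are in the appendices.

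\emph{Notation.}
Logarithms are natural, and $0\cdot\infty=0$. We put $v_m=\pi^{m/2}/\Gamma(1+m/2)$ and write $\Hm$ for the Hausdorff measure with gauge $v_m(\diam/2)^m$, so that $\mathscr H^0$ is the counting measure. The restriction of $\mu$ to $\mathcal A$ is $\mu|_{\mathcal A}$, and $\|\cdot\|$ is the Euclidean norm. The letter $C$ denotes finite constants that may change from line to line.

\section{The Local Regularity Condition}
By the \emph{metric setting} we mean that $\X=\Y$ is a complete separable metric space with metric $\omega$, that $\rho=\omega^k$, and that $R(D)<\infty$ for some $D$. Then $\B(y,\delta)$ is an open ball, and $R(D)<\infty$ for all $D>0$ (see Appendix~\ref{app:bound}). We abbreviate
\[
p_\delta(x)=P(\B(x,\delta)).
\]
Our bound holds without any condition on small balls. Its tightness rests on the following two conditions, neither of which involves a reference measure.

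\begin{dfn}
In the metric setting, $X$ is \emph{doubling} with constant $N$ if every ball of radius $2\delta$ in the metric space $\supp(P)$ can be covered by $N$ balls of radius $\delta$ in that space. It is \emph{locally regular} if there is a measurable function $m(\cdot)\ge0$ such that, for $P$-almost all $x$ and all $\lambda>0$,
\begin{equation}\label{eq:locreg}
\frac{p_{\lambda\delta}(x)}{p_\delta(x)}\to\lambda^{m(x)}
\quad\text{and}\quad
\sup_{y\in\B(x,\lambda\delta)}\frac{p_\delta(y)}{p_\delta(x)}\to1
\quad\text{as }\delta\to0 .
\end{equation}
\end{dfn}

All sources on a compact Riemannian manifold are doubling. So are all sources in $\R^d$, under any norm and with $N$ depending only on $d$. Local regularity holds for the following large class.

\begin{dfn}
A Borel set is \emph{$m$-rectifiable} if it is covered, up to an $\Hm$-null set, by countably many Lipschitz images of subsets of $\R^m$. For $m=0$ this means that it is countable. We call $X$ \emph{rectifiable} if $P$ has a density $f$ with respect to
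\begin{equation}\label{eq:strat}
\mu=\sum_{m=0}^M\Hm|_{\sE_m},
\end{equation}
where the $\sE_m$ are disjoint and $\sE_m$ is $m$-rectifiable. We then set $m(x)=m$ for $x\in\sE_m$.
\end{dfn}

\begin{lem}\label{lem:rect}
A rectifiable $X$ is locally regular, and $p_\delta(x)/\delta^{m(x)}\to v_{m(x)}f(x)$ as $\delta\to0$ for $P$-almost all $x$.
\end{lem}

\section{Lower Bound on the Rate-Distortion Function}
We discount each reproduction point in \eqref{eq:slb} according to its distortion from the source point. For a reference measure $\mu$ and $s,t\ge0$, let
\begin{align}
\nu_{s,t}(x)&=\sup_{y\in\Y}e^{-t\rho(x,y)}\nu(s,y),\\
R_\mu(D)&=h_\mu(X)-\inf_{s,t\ge0}\big((s+t)D+\E[\log\nu_{s,t}(X)]\big).\label{eq:new}
\end{align}
The expectation is understood as an upper integral, that is, as the infimum of $\E[\phi(X)]$ over all $P$-integrable $\phi\colon\X\to(-\infty,\infty]$ with $\phi\ge\log\nu_{s,t}$. In the metric setting $\nu_{s,t}$ is lower semicontinuous and hence measurable. For $\mu=P$ we write $Z(s,y)$, $Z_{s,t}(x)$, and $R_P(D)$ for these quantities, and in the metric setting we put
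\[
G(s)=-\E[\log Z(s,X)],\qquad A=\max(1,2^{k-1}).
\]

\begin{thm}\label{thm:bound}
The following statements hold for all $D>0$.
\begin{enumerate}
\item[i)] For arbitrary $\X$, $\Y$, and $\rho$, and every reference measure $\mu$,
\[
R(D)\ge R_\mu(D)\ge\RS(D).
\]
\item[ii)] In the metric setting,
\[
R(D)\ge R_P(D)\ge\sup_{s>0}\big(G(s)-2AsD\big)\ge R(2AD).
\]
\item[iii)] If, in addition, $X$ is doubling with constant $N$, then $R(D)-R_P(D)$ is at most a constant that depends only on $N$ and $k$.
\end{enumerate}
\end{thm}

Part i) amounts to a particular choice of dual variable in Csisz\'ar's representation of $R(D)$ \cite{csiszar}. The merit of this choice is that it can be compared with $G$, the familiar functional of random coding with codewords drawn from $P$ \cite{dk}. The last inequality in ii) is related to the posterior resampling argument, which compares R-D functionals with self-couplings of the source (see, e.g., \cite{liuzadik}). Under local regularity the comparison becomes exact in the limit.

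\begin{thm}\label{thm:tight}
In the metric setting, let $X$ be doubling and locally regular with $\bar m:=\E[m(X)]>0$. Then $\bar m<\infty$,
\[
\lim_{D\to0}\big(R(D)-R_P(D)\big)=0,
\]
and, with $\delta=(kD/\bar m)^{1/k}$,
\begin{equation}\label{eq:exp}
R(D)=-\E[\log p_\delta(X)]-\E\Big[\log\Gamma\Big(1+\frac{m(X)}k\Big)\Big]-\frac{\bar m}k+o(1)\quad\text{as }D\to0.
\end{equation}
In particular, this holds under any norm for every rectifiable $X$ in $\R^d$ that is not discrete and has a finite R-D function.
\end{thm}

Under quantitative assumptions on the sets $\sE_m$, the first term in \eqref{eq:exp} can be evaluated.

\begin{cor}\label{cor:closed}
In the metric setting, let $X$ be doubling and rectifiable with $\bar m>0$, and let $h_\mu(X)$ be finite for $\mu$ in \eqref{eq:strat}. Let $(\mathcal A_j)$ be a countable Borel partition of $\X$ with $-\sum_jP(\mathcal A_j)\log P(\mathcal A_j)<\infty$. Suppose there is a constant $C$ such that, for all $m$, $j$, $y$, and $\delta\le1$, we have $\Hm(\sE_m\cap\B(y,\delta))\le C\delta^m$ and $\sE_m\cap\mathcal A_j$ can be covered by at most $C\delta^{-m}$ balls of radius $\delta$. Then
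\begin{equation}\label{eq:closed}
R(D)=h_\mu(X)+\frac{\bar m}k\log\frac{\bar m}{keD}-\E\Big[\log\Big(v_{m(X)}\Gamma\Big(1+\frac{m(X)}k\Big)\Big)\Big]+o(1).
\end{equation}
\end{cor}

With the trivial partition, the corollary covers all densities of finite entropy on finite unions of compact $C^1$-submanifolds of $\R^d$, which may intersect and differ in dimension. For a single dimension $m$, it says that the right-hand side of \eqref{eq:RL} becomes asymptotically exact when $c$ is replaced by $v_m$. The entropy of \cite{kprh} is thus the source-dependent constant in $R(D)$. For $\sE_d=\R^d$ and the partition into unit cubes, we recover Koch's theorem \cite{koch}.

\section{Fractal Sets and Measures}
In this section $\X=\Y=\R^d$ and $\rho(x,y)=\|x-y\|^k$. In noninteger dimension, localization improves on $\RL$ however the reference measure and its subregularity constants are chosen.

\begin{thm}\label{thm:gap}
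For every $k>0$ and every noninteger $m>0$ there is an $\eta(m,k)>0$ with the following property. For every $d$, every $X$ in $\R^d$, and every reference measure $\mu$ for $X$ that is subregular of dimension $m$, with any admissible $c$ and $\delta_0$,
\[
\limsup_{D\to0}\big(R_\mu(D)-\RL(D)\big)\ge\eta(m,k).
\]
Hence $\RL$ can be asymptotically tight only if $m$ is an integer.
\end{thm}

This is an R-D counterpart of Marstrand's density theorem \cite{marstrand}. The last step of the proof adapts the Gaussian moment method from the theory of uniform measures \cite{preiss,kp}. The proof is by contradiction and gives no numerical value for $\eta$.

On self-similar sets we can describe the gap more precisely. Let $S_i$ be finitely many similarities of $\R^d$ with ratios $\kappa_i\in(0,1)$, and let $\K$ be the nonempty compact set with $\K=\bigcup_iS_i(\K)$. Denote by $\mathbb G$ the closed subgroup of $\R$ generated by the numbers $k\log\kappa_i$. It is either $\R$ or a lattice.

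\begin{thm}\label{thm:ss}
Suppose that $\K$ has Hausdorff dimension $m>0$ and that $\Hm(\K)>0$. Let $\mu=\Hm|_\K/\Hm(\K)$. There is a continuous function $\Pi$, invariant under translation by $\mathbb G$, such that every $X$ with reference measure $\mu$ satisfies
\[
R(D)=h_\mu(X)+\frac mk\log\frac1D+\Pi(\log D)+o(1)\quad\text{as }D\to0.
\]
The function $\Pi$ does not depend on $X$. It is constant if some ratio $\log\kappa_i/\log\kappa_j$ is irrational.
\end{thm}

No separation condition is imposed. The hypothesis $\Hm(\K)>0$ holds for the weakly separated sets considered in \cite{rkb18,rkb23} (see \cite[Section 3]{ff}). By the mass distribution principle, it is also necessary for $\K$ to carry a nonzero subregular measure of dimension $m$. We do not obtain $\Pi$ in closed form, and we do not claim that $R_\mu$ attains it.

\section{Examples}
We consider two sources under squared error, so $k=2$.

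\begin{exa}(Mixed dimension)
Let $X$ in $\R^2$ be uniform on the unit circle with probability $1/2$ and uniform on the open unit disc otherwise. Then $\bar m=3/2$, and the density in \eqref{eq:strat} equals $1/(4\pi)$ on the circle and $1/(2\pi)$ on the disc. By Theorem~\ref{thm:tight} and Corollary~\ref{cor:closed}, both $R(D)$ and $R_P(D)$ equal
\[
\frac34\log\frac3{4\pi eD}+\frac12\log(8\pi^2)+o(1).
\]
Now take any reference measure. It gives positive mass to the circle, which for $s\ge1$ is covered by $O(\sqrt s)$ balls of radius $s^{-1/2}$. Hence $\sup_y\nu(s,y)\ge b\min(1,s^{-1/2})$ for some $b>0$, and $\RS(D)\le\frac12\log(1/D)+O(1)$. Thus $R_P$ exceeds $\RS$, and therefore $\RL$, by at least $\frac14\log(1/D)-O(1)$.
\end{exa}

\begin{exa}(Middle third Cantor set)
Let $X$ be uniform on the middle third Cantor set and put $\sigma=\log2/\log9$. Theorem~\ref{thm:ss} gives $R(D)=\sigma\log(1/D)+\Pi(\log D)+o(1)$, where $\Pi$ has period $\log9$. We show that $\Pi$ is not constant.

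For $n\ge0$ we have $3^nX=2L+X'$, where $L$ is uniform on $2^n$ integers and $X'$ is distributed as $X$ and independent of $L$. For integers $l\ge1$ we have $|\E[e^{\mathrm i\pi lX}]|=\prod_{j\ge1}|\cos(\pi l3^{-j})|\le1/2$, since one factor equals $1/2$. Poisson summation therefore gives, for every $y$,
\[
Z(9^n,y)\le2^{-n}\sum_{j\in\mathbb Z}\E\big[e^{-(X+2j-3^ny)^2}\big]
\le2^{-n}\frac{\sqrt\pi}2\Big(1+\sum_{l\ge1}e^{-\pi^2l^2/4}\Big)\le0.9615\cdot2^{-n}.
\]
Already $t=0$ in \eqref{eq:new} now yields, with $w=9^nD$,
\begin{equation}\label{eq:cantor}
R(D)\ge\sigma\log(1/D)+\sigma\log w-w+0.039.
\end{equation}
For $D\le1/8$ we can choose $n$ with $w\in[\frac18\log2,\frac98\log2]$. The concave function $\sigma\log w-w$ exceeds $-0.859$ at both endpoints, so
\[
R(D)\ge\sigma\log(1/D)-0.82\quad\text{for all }D\in(0,1/8].
\]
The bound in \cite[Example 2]{rkb18} is $\sigma\log(1/D)-1.667\ldots$

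Taking $w=\sigma$ in \eqref{eq:cantor} gives $\Pi(\log\sigma)>-0.641$. On the other hand, $X$ has variance $1/8$, so describing $L$ shows that $R(9^{-n}/8)\le n\log2$. Hence $\Pi(-\log8)\le-\sigma\log8<-0.655$. No expression of the form $\sigma\log(1/D)+\text{const}$ is therefore asymptotically exact.
\end{exa}

\appendices
\section{Proof of Lemma \ref{lem:rect}}
We show that, for $P$-almost all $x\in\sE_m$ and all $\lambda>0$, both $p_\delta(x)/\delta^m$ and $\sup_{y\in\B(x,\lambda\delta)}p_\delta(y)/\delta^m$ tend to $v_mf(x)$. This implies \eqref{eq:locreg}, since $0<f<\infty$ almost surely. For $m=0$, both quantities lie between $P(\{x\})$ and $p_{(\lambda+1)\delta}(x)$, and the claim follows.

For $m\ge1$ we use three density theorems. Let $\sE$ be a Borel set with $\Hm(\sE)<\infty$. Then the following hold for $\Hm$-almost all $x\in\sE$.
\begin{enumerate}
\item[a)] For each $\eps>0$, all closed sets $\mathcal S\ni x$ of sufficiently small diameter satisfy $\Hm(\sE\cap\mathcal S)\le(1+\eps)v_m(\diam(\mathcal S)/2)^m$ \cite[2.10.18(3)]{federer}.
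\item[b)] $P(\B(x,\delta)\setminus\sE)=o(\delta^m)$ \cite[2.10.19(4)]{federer}.
\item[c)] If $\sE$ is $m$-rectifiable, then $\Hm(\sE\cap\B(x,\delta))/\delta^m\to v_m$ \cite[Theorem 9]{kirchheim}.
\end{enumerate}

Fix $\eps>0$. The set $\sE_m$ is a countable union of Borel sets $\sE$ of finite $\Hm$-measure. For such an $\sE$, a rational $q>0$, and $n\in\mathbb N$, let $\sG$ be the set of $x\in\sE$ such that $q\le f(x)<(1+\eps)q$ and $\Hm(\sE\cap\B)\le(1+\eps)v_m\delta^m$ for all open balls $\B\ni x$ of radius $\delta<1/n$. The last condition removes an open set, so $\sG$ is Borel. By a), these countably many sets cover $P$-almost all of $\sE_m$. By construction,
\[
P(\sG\cap\B(y,\delta))\le(1+\eps)^2qv_m\delta^m\quad\text{for all $y$ and all $\delta<1/n$}.
\]
Apply b) and c) to $\sG$, noting that $\B(y,\delta)\subseteq\B(x,(\lambda+1)\delta)$ for $y\in\B(x,\lambda\delta)$. For almost all $x\in\sG$ we obtain
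\[
\frac{v_mf(x)}{1+\eps}\le\liminf_{\delta\to0}\frac{p_\delta(x)}{\delta^m}
\le\limsup_{\delta\to0}\sup_{y\in\B(x,\lambda\delta)}\frac{p_\delta(y)}{\delta^m}\le(1+\eps)^2v_mf(x).
\]
Letting $\eps\to0$ along a sequence completes the proof.\qed

\section{Proof of Theorem \ref{thm:bound}}\label{app:bound}
\emph{Part i).} Setting $t=0$ gives $R_\mu\ge\RS$. Next let $\phi\ge\log\nu_{s,t}$ be $P$-integrable, and put
\[
\psi(x,y)=-\log f(x)-\phi(x)-(s+t)\rho(x,y).
\]
Since $e^{-\phi(x)-t\rho(x,y)}\le1/\nu(s,y)$, we have $\int e^{\psi(x,y)}\dd P(x)\le1$ for every $y$. (The integral vanishes if $\nu(s,y)$ is $0$ or $\infty$.) For any $Y$ with $\E[\rho(X,Y)]<\infty$, the Donsker--Varadhan inequality gives
\begin{equation}\label{eq:dv}
I(X;Y)\ge\E[\psi(X,Y)]=h_\mu(X)-\E[\phi(X)]-(s+t)\E[\rho(X,Y)].
\end{equation}
Optimizing over $\phi$, $s$, $t$, and $Y$ proves i).

\emph{Part ii).} Take a $Y$ with finite mutual information and finite expected distortion, and a dense sequence $(y_i)$. Replace $Y$ by the point of $\{Y,y_1,\dots,y_n\}$ nearest to $X$. This adds at most $\log(n+1)$ to the mutual information, and the expected distortion tends to zero by dominated convergence. So $R$ is finite on $(0,\infty)$. As it is also convex and nonincreasing,
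\begin{equation}\label{eq:leg}
R(D)=\sup_{s>0}\big(F_P(s)-sD\big),\qquad F_P(s):=\inf_Y\big(I(X;Y)+s\E[\rho(X,Y)]\big).
\end{equation}
Consider the channel $e^{-s\rho(x,y)}\dd P(y)/Z(s,x)$. Its mutual information is at most its mean relative entropy with respect to $P$, which gives $F_P(s)\le G(s)$. Hence
\begin{equation}\label{eq:upper}
R(D)\le\sup_{s>0}\big(G(s)-sD\big).
\end{equation}
The choice $y=x$ and the inequality $\rho(x',x)\le A(\rho(x',y)+\rho(x,y))$ show, respectively, that
\begin{equation}\label{eq:sandwich}
Z(s,x)\le Z_{s,t}(x)\le Z(t/A,x)\quad\text{for }0<t\le s.
\end{equation}
Using the parameters $(As,As)$ in \eqref{eq:new}, we get $R_P(D)\ge G(s)-2AsD$. Together with i) and \eqref{eq:upper}, this proves ii). It also shows that $G$ is finite.

\emph{Part iii).} For finite measures $Q,Q'$ on $\supp(P)$ and $\lambda\ge1$, we claim that
\begin{equation}\label{eq:doub}
\int\frac{Q(\B(x,\lambda\delta))}{Q'(\B(x,\delta))}\dd Q'(x)\le N^2\lambda^{\log_2N}Q(\X).
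\end{equation}
By Fubini's theorem, the left-hand side equals $\int\!\int_{\B(x',\lambda\delta)}Q'(\B(x,\delta))^{-1}\dd Q'(x)\dd Q(x')$. Within $\supp(P)$, the ball $\B(x',\lambda\delta)$ is covered by $N^{\lceil\log_2(2\lambda)\rceil}$ balls of radius $\delta/2$. Each of these lies in $\B(x,\delta)$ for every one of its points $x$, so it contributes at most $1$ to the inner integral. This proves \eqref{eq:doub}.

For every measure $\mu$ and $s>0$,
\begin{equation}\label{eq:cake}
\nu(s,y)=\int_0^\infty\mu\big(\B(y,(\tau/s)^{1/k})\big)e^{-\tau}\dd\tau.
\end{equation}
Let $\delta=s^{-1/k}$ and $\beta\in(0,1]$. From \eqref{eq:cake} and \eqref{eq:doub} we obtain
\begin{equation}\label{eq:moment}
\frac{Z(s,X)}{p_\delta(X)}\ge\frac1e,\qquad
\E\bigg[\frac{Z(\beta s,X)}{p_\delta(X)}\bigg]\le C_\beta:=N^2\int_0^\infty\max(1,\tau/\beta)^{(\log_2N)/k}e^{-\tau}\dd\tau.
\end{equation}
By Jensen's inequality, $G(s)\le G(\beta s)+1+\log C_\beta$. For $\beta=1/(2A)$, \eqref{eq:upper} and ii) now give $R(D)\le R_P(D)+1+\log C_\beta$.\qed

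\section{Proofs of Theorem \ref{thm:tight} and Corollary \ref{cor:closed}}
\emph{Proof of Theorem \ref{thm:tight}.}
Fatou's lemma and \eqref{eq:doub} give $\E[2^{m(X)}]\le N^3$, so $\bar m<\infty$. Fix $\eps\in(0,1]$ and write $\delta=s^{-1/k}$. We first show that, at every $x\in\supp(P)$ satisfying \eqref{eq:locreg},
\begin{equation}\label{eq:pointwise}
\lim_{s\to\infty}\frac{Z(s,x)}{p_\delta(x)}=\lim_{s\to\infty}\frac{Z_{s,\eps s}(x)}{p_\delta(x)}=\Gamma\Big(1+\frac{m(x)}k\Big).
\end{equation}
The number $C_x=\sup_{\delta>0}p_{2\delta}(x)/p_\delta(x)$ is finite. Hence $p_{\lambda\delta}(x)\le C_x\lambda^{\log_2C_x}p_\delta(x)$ for all $\delta>0$ and $\lambda\ge1$. Dominated convergence in \eqref{eq:cake} gives the limit of $Z(s,x)/p_\delta(x)$.

For the second limit, fix $L\ge1$. By \eqref{eq:locreg}, $\sup_{y\in\B(x,L\delta)}p_{\tau^{1/k}\delta}(y)/p_\delta(x)$ tends to $\tau^{m(x)/k}$, and it is at most $C_x(L+\tau^{1/k})^{\log_2C_x}$. Thus
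\[
\limsup_{s\to\infty}\sup_{y\in\B(x,L\delta)}\frac{Z(s,y)}{p_\delta(x)}\le\Gamma\Big(1+\frac{m(x)}k\Big).
\]
For $y\notin\B(x,L\delta)$, \eqref{eq:sandwich} and \eqref{eq:cake} give
\[
e^{-\eps s\rho(x,y)}Z(s,y)\le e^{-\eps L^k/2}Z\big(\eps s/(2A),x\big)\le Ce^{-\eps L^k/2}p_\delta(x),
\]
with $C$ independent of $s$ and $L$. Taking $L$ large and recalling that $Z_{s,\eps s}(x)\ge Z(s,x)$, we obtain \eqref{eq:pointwise}.

By \eqref{eq:sandwich} and \eqref{eq:moment}, both ratios in \eqref{eq:pointwise}, evaluated at $X$, are at least $1/e$ and have means bounded uniformly in $s$. Their logarithms are therefore uniformly integrable. In particular, $H_\delta:=-\E[\log p_\delta(X)]$ and $\gamma:=\E[\log\Gamma(1+m(X)/k)]$ are finite, and
\begin{equation}\label{eq:means}
G(s)=H_\delta-\gamma+o(1),\qquad-\E[\log Z_{s,\eps s}(X)]=H_\delta-\gamma+o(1).
\end{equation}
In the same way, \eqref{eq:locreg} and \eqref{eq:doub} give $H_\delta-H_{\lambda\delta}\to\bar m\log\lambda$ for $\lambda\ge1$, and hence for all $\lambda>0$.

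Now let $a=\bar m/k$ and $s=a/D$. The parameters $(s,\eps s)$ in \eqref{eq:new} yield
\begin{equation}\label{eq:low}
R_P(D)\ge H_\delta-\gamma-(1+\eps)a+o(1).
\end{equation}
The functions $w\mapsto G(ws)-G(s)-aw$ are concave, by H\"older's inequality. As $D\to0$ they converge pointwise on $(0,\infty)$, and hence locally uniformly, to $a\log w-aw$. This limit has a strict maximum $-a$ at $w=1$. By concavity their suprema are eventually attained in $[1/2,2]$, and so they converge to $-a$. Thus \eqref{eq:upper} and \eqref{eq:means} give
\[
R(D)\le H_\delta-\gamma-a+o(1).
\]
Since $R_P\le R$ and $\eps$ in \eqref{eq:low} is arbitrary, the limit and \eqref{eq:exp} follow. The last assertion follows from Lemma~\ref{lem:rect}.\qed

\emph{Proof of Corollary \ref{cor:closed}.}
By \eqref{eq:exp} and Lemma~\ref{lem:rect}, it suffices to show that the functions $\log(p_\delta/\delta^m)$, $\delta\le1$, are uniformly integrable with respect to $P_m=P|_{\sE_m}$. Put $q(x)=P_m(\B(x,\delta))/\delta^m$, and let $w(x)=P(\mathcal A_j)$ for $x\in\mathcal A_j$. The functions
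\[
V_1=q/f,\qquad V_2=w/q,\qquad V_3=p_\delta/(\delta^mq)
\]
have $P_m$-integrals bounded uniformly in $\delta$. Indeed, Fubini's theorem gives $\int V_1\dd P_m\le\delta^{-m}\int\Hm(\sE_m\cap\B(x,\delta))\dd P_m(x)\le C$. Covering $\sE_m\cap\mathcal A_j$ by balls of radius $\delta/2$, as in the proof of \eqref{eq:doub}, gives $\int_{\mathcal A_j}V_2\dd P_m\le2^mCP(\mathcal A_j)$. For $V_3$, apply \eqref{eq:doub} with $Q=P$ and $Q'=P_m$. The claim now follows from
\[
|\log(p_\delta/\delta^m)|\le|\log f|+|\log w|+\sum_{i=1}^3\log\max(1,V_i),
\]
because $\log f$ and $\log w$ are $P$-integrable.\qed

\section{Proof of Theorem \ref{thm:gap}}
Replacing $\mu$ by $\mu/c$ changes neither bound, so we take $c=1$. Put $a=m/k$.

\emph{Step 1: A small gain forces most balls to be almost full.}
We claim that for each $\eps\in(0,1/2)$ there is an $\eta>0$, depending only on $\eps$, $m$, and $k$, such that $\limsup_{D\to0}(R_\mu(D)-\RL(D))<\eta$ implies
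\begin{equation}\label{eq:full}
\Pr\big[\mu(\B(X,\delta))<(1-2\eps)^m\delta^m\big]\le\eps\quad\text{for all sufficiently small }\delta.
\end{equation}
Let $K=(2+a)/\eps$, $T=K^{1/k}/\eps$, $T'=(1-\eps)T$, and
\[
\gamma=\frac1{\Gamma(1+a)}\int_{(T')^k}^{T^k}\big(\tau^a-(T')^m\big)e^{-\tau}\dd\tau>0.
\]
Choose $\eta$ with $e^{-\eta K}>1-\gamma/2$.

Write $U(s,y)=s^a\nu(s,y)/\Gamma(1+a)$. By \eqref{eq:sub} and \eqref{eq:cake}, $U(s,y)\le1+o(1)$ uniformly in $y$ as $s\to\infty$. Here, if $\delta_0<\infty$, the radii beyond $\delta_0$ contribute at most $\mu(\R^d)e^{-s\delta_0^k}$ to $\nu(s,y)$. Compare \eqref{eq:RL} with \eqref{eq:new} at $D=a/s$ and $t=\eta s$. For all large $s$ this gives
\[
\E\Big[\inf_y\Big(\eta s\rho(X,y)+\big(\eta-\log U(s,y)\big)\Big)\Big]\le\eta(2+a),
\]
and both summands are nonnegative. Put $r=s^{-1/k}$. By Markov's inequality, with probability at least $1-\eps$ there is a $y$ with $\|X-y\|<\eps Tr$ and $U(s,y)>e^{-\eta K}$.

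If $\mu(\B(y,Tr))\le(T'r)^m$, then \eqref{eq:cake} gives $U(s,y)\le1-\gamma+o(1)$, which is impossible for large $s$. Hence $\mu(\B(X,(1+\eps)Tr))>(T'r)^m$. Since $(1-\eps)/(1+\eps)\ge1-2\eps$, this proves \eqref{eq:full}.

\emph{Step 2: Rescaling.}
Suppose that the theorem fails for some $m$ and $k$. We construct measures $\mu_n$ on spaces $\R^{d_n}$ and Borel sets $\sG_n\ni0$ such that, for all $\delta>0$,
\begin{equation}\label{eq:blow}
\sup_y\mu_n(\B(y,\delta))\le\delta^m,\qquad
\lim_{n\to\infty}\inf_{v\in\sG_n}\mu_n(\B(v,\delta))=\delta^m,\qquad
\mu_n(\B(0,n)\setminus\sG_n)\le\frac2n.
\end{equation}
Fix $n$. By Step 1 there are $X$ and $\mu$ satisfying \eqref{eq:full} with $\eps=n^{-m-2}/10$. Enumerate the positive rationals as $q_1,q_2,\dots$ For small $r$, let $\sN$ be the set of $x$ such that $\mu(\B(x,q_ir))<(1-2\eps)^m(q_ir)^m$ for some $i\le n$. Then $P(\sN)\le n\eps\le1/10$.

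For $f(x)>0$, let $\mathcal L(x)$ be the set of the form $\{2^j\le f<2^{j+1}\}$, $j\in\mathbb Z$, that contains $x$. Fubini's theorem and \eqref{eq:sub} give
\[
\E\big[\mu(\sN\cap\mathcal L(X)\cap\B(X,nr))\big]\le\int_\sN2f(x')(nr)^m\dd\mu(x')\le\frac{r^m}{5n}.
\]
So the quantity under the expectation exceeds $r^m/n$ with probability at most $1/5$. By the Lebesgue--Besicovitch density theorem and \eqref{eq:sub}, $\Pr[\mu(\B(X,nr)\setminus\mathcal L(X))>r^m/n]\to0$ as $r\to0$. For small $r$ there is thus an $x_n\notin\sN$ with $\mu(\sN\cap\B(x_n,nr))\le2r^m/n$. We may also assume that $(n+\max_{i\le n}q_i)r<\delta_0/2$. Then
\[
\mu_n(\mathcal A)=r^{-m}\mu\big((x_n+r\mathcal A)\cap\B(x_n,\delta_0/2)\big),\qquad
\sG_n=\{v\in\B(0,n):x_n+rv\notin\sN\}
\]
satisfy \eqref{eq:blow}.

\emph{Step 3: Second moments.}
In this step $C$ and $O(\cdot)$ depend only on $m$, and $o(1)$ refers to $n\to\infty$ with $\sigma>0$ fixed. Suppressing $n$, define a measure $\pi_\sigma$ and a function $u_\sigma$ by
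\[
\int\varphi\dd\pi_\sigma=\frac{\int\varphi(x/\sigma)e^{-\|x\|^2/(2\sigma^2)}\dd\mu_n(x)}{\Gamma(1+m/2)(2\sigma^2)^{m/2}},\qquad
u_\sigma(v)=e^{-\|v\|^2/2}\int e^{v^{\mathsf T}z}\dd\pi_\sigma(z).
\]
Let $b_\sigma=\int z\dd\pi_\sigma(z)$ and $M_\sigma=\int zz^{\mathsf T}\dd\pi_\sigma(z)$.

The number $u_\sigma(v)$ is the normalized integral against $\mu_n$ of a Gaussian centered at $\sigma v$. So \eqref{eq:blow} and \eqref{eq:cake}, the latter with exponent $2$, show that $u_\sigma\le1$ everywhere and that $u_\sigma(v)\ge1-o(1)$ uniformly over $\sigma v\in\sG_n$. Radial integration about $0\in\sG_n$ gives $\int e^{2\|z\|}\dd\pi_\sigma\le C$ and $\tr M_\sigma=m+o(1)$. Taylor's formula yields, for $\|v\|\le1$,
\begin{equation}\label{eq:taylor}
u_\sigma(v)=u_\sigma(0)+b_\sigma^{\mathsf T}v+\tfrac12\big(v^{\mathsf T}M_\sigma v-u_\sigma(0)\|v\|^2\big)+O(\|v\|^3).
\end{equation}

Apply $u_\sigma(v)\le u_\sigma(0)+o(1)$ to vectors of a fixed length $\theta\le1$. This gives $\theta\|b_\sigma\|\le C\theta^2+o(1)$, so $\|b_\sigma\|=o(1)$, as $\theta$ is arbitrary. The same inequality then shows that the largest eigenvalue of $M_\sigma$ is at most $1+C\theta+o(1)$, and hence at most $1+o(1)$. Numbers in $[0,1]$ with sum $m'$ have a sum of squares at most $\lfloor m'\rfloor+(m'-\lfloor m'\rfloor)^2$, however many there are. Therefore
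\begin{equation}\label{eq:hs}
\tr M_\sigma^2\le m-\beta+o(1),\qquad\beta:=(m-\lfloor m\rfloor)(\lceil m\rceil-m)>0.
\end{equation}

Uniformly over $v\in\sG_n$, we have
\[
\|v\|^2-v^{\mathsf T}M_1v\le C\|v\|^3+o(1).
\]
For $\|v\|\le1$ this follows from \eqref{eq:taylor} and $u_1(v)\ge1-o(1)$, and for $\|v\|>1$ it is trivial. Put $v=\sigma z$, integrate against $\pi_\sigma$, and divide by $\sigma^2$. The set $\{z:\sigma z\notin\sG_n\}$ contributes $o(1)$, by the last property in \eqref{eq:blow} and the exponential moment bound. We obtain
\[
\tr M_\sigma-\tr(M_1M_\sigma)\le C\sigma+o(1).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:hs}, the left-hand side is at least $\beta-o(1)$. Thus $\beta\le C\sigma$ for every $\sigma>0$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:ss}}
We use the following facts from \cite[Lemma 1.1, Corollaries 2.3 and 3.1]{ff}. Hausdorff measure and Hausdorff content agree on Borel subsets of $\K$, so that
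\begin{equation}\label{eq:content}
\Hm(\K\cap\mathcal U)\le v_m(\diam(\mathcal U)/2)^m\quad\text{for all Borel sets }\mathcal U.
\end{equation}
Moreover, $\mu(\B(x,\delta))\ge\delta^m/C$ for $x\in\K$ and $\delta\le1$. Consequently $\mu$ satisfies \eqref{eq:sub} with $\delta_0=\infty$, and $\K$ is covered by $C\delta^{-m}$ balls of radius $\delta\le1$.

For a word $\alpha=(i_1,\dots,i_j)$, let $S_\alpha=S_{i_1}\circ\dots\circ S_{i_j}$ have ratio $\kappa_\alpha$, and put $\ell_\alpha=-k\log\kappa_\alpha$. We call $\K_\alpha=S_\alpha(\K)$ a cylinder and write $\mu_\alpha$ for the image of $\mu$ under $S_\alpha$. The scaling of $\Hm$ gives $\mu|_{\K_\alpha}=\kappa_\alpha^m\mu_\alpha$, whether or not cylinders overlap. Put $a=m/k$.

The proof follows the subdivision strategy familiar from Zador's theorem \cite{gl}. To deal with overlaps we use a greedy packing in the spirit of the quasi-tilings of \cite{ow}.

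\begin{lem}\label{lem:tile}
For each $\eps\in(0,1/4)$ there are $J\in\mathbb N$ and $B>0$ with the following property. Let $\lambda_1,\dots,\lambda_J\in\mathbb G$ satisfy $\lambda_1\ge B$ and $\lambda_{j+1}\ge\lambda_j+B$. Then there are finitely many disjoint cylinders $\K_\alpha$ of total $\mu$-measure at least $1-2\eps$, each with $|\ell_\alpha-\lambda_j|\le\eps$ for some $j$.
\end{lem}

\begin{proof}
Finitely many integer combinations of the $\ell_i$ are $\eps$-dense in $\mathbb G\cap[0,\ell_1]$. Add to them a large fixed multiple of $\sum_i\ell_i$, which makes all coefficients positive, and then arbitrary nonnegative multiples of $\ell_1$. This shows that, for some $b>0$, every element of $\mathbb G\cap[b,\infty)$ is within $\eps$ of some $\ell_\alpha$. Let $b'=b+\max_i\ell_i$ and $L=2e^{b'/k}\diam\K$.

Let $x\in\K$ and $\lambda\in\mathbb G$ with $\lambda\ge b'$. There is a cylinder $\K_{\alpha'}\ni x$ with $\lambda-\ell_{\alpha'}\in[b,b']$. Extending the word $\alpha'$ gives a cylinder $\K_\alpha\subseteq\B(x,Le^{-\lambda/k})$ with $|\ell_\alpha-\lambda|\le\eps$. Do this at every point of a maximal $2Le^{-\lambda/k}$-separated subset of a Borel set $\mathcal W\subseteq\K$. The resulting cylinders are disjoint, and by \eqref{eq:sub} there are at least $\mu(\mathcal W)e^{a\lambda}/(c(2L)^m)$ of them. Their total measure is thus at least $\gamma\mu(\mathcal W)$, where $\gamma=e^{-a\eps}/(c(2L)^m)$.

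Next cover $\K$ by open sets $\mathcal U_i$ with $\sum_iv_m(\diam(\mathcal U_i)/2)^m\le(1+\eps)\Hm(\K)$. Their union contains the $\theta$-neighborhood of $\K$ for some $\theta>0$. By \eqref{eq:content}, applied to the sets $S_\alpha(\mathcal U_i)$, the $\theta\kappa_\alpha$-neighborhood of $\K_\alpha$ has $\mu$-measure at most $(1+\eps)\mu(\K_\alpha)$.

Choose $B\ge b'$ with $Le^{-B/k}<\theta e^{-\eps/k}$. At stage $j$, apply the above construction with $\lambda=\lambda_j$, taking for $\mathcal W$ the part of $\K$ outside the neighborhoods of all earlier cylinders. By the choice of $B$, the new cylinders miss the earlier ones. As long as the measure covered is less than $1-2\eps$, we have $\mu(\mathcal W)\ge\eps$, and the stage adds at least $\gamma\eps$. So $J=\lceil1/(\gamma\eps)\rceil$ stages suffice.
\end{proof}

\emph{Step 1: The normalized Lagrangian.}
For a distribution $Q\ll\mu$ with finite entropy $h_\mu(Q)$, and with $F_Q$ as in \eqref{eq:leg}, define
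\[
g_Q(u)=F_Q(e^u)-au-h_\mu(Q)\quad\text{for }u\ge0,\qquad g=g_\mu.
\]
From \eqref{eq:dv} with $t=0$ and \eqref{eq:cake}, and from quantizing with balls of radius $e^{-u/k}$, we get
\begin{equation}\label{eq:gb}
-C\le g_Q\le C-h_\mu(Q),
\end{equation}
with $C$ independent of $Q$.

Let $Q=\sum_iw_iQ_i$ be a finite mixture of such distributions, let $X$ have distribution $Q$, and let $W$ be the random index. For a channel that sees only $X$, we have $I(X;Y|W)\le I(X;Y)$. For one that also sees $W$, we have $I(X;Y)\le I(X;W)+I(X;Y|W)$. Hence $0\le F_Q-\sum_iw_iF_{Q_i}\le I(X;W)$. Since $I(X;W)=h_\mu(Q)-\sum_iw_ih_\mu(Q_i)$ is at most the entropy $H(W)$,
\begin{equation}\label{eq:mix}
\sum_iw_ig_{Q_i}-H(W)\le g_Q\le\sum_iw_ig_{Q_i}.
\end{equation}

Scaling gives $F_{\mu_\alpha}(s)=F_\mu(s\kappa_\alpha^k)$ and $h_\mu(\mu_\alpha)=-a\ell_\alpha$. Thus
\begin{equation}\label{eq:scale}
g_{\mu_\alpha}(u)=g(u-\ell_\alpha)\quad\text{for }u\ge\ell_\alpha.
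\end{equation}
Finally, $F_\mu$ is concave and nondecreasing. By \eqref{eq:gb}, its slope at $s\ge2$ is at most $2(F_\mu(s)-F_\mu(s/2))/s\le C/s$. So $g$ is Lipschitz on $[1,\infty)$.

\emph{Step 2: The uniform distribution.}
Let $\Psi(u_0)$ be the lower limit of $g(u)$ as $u\to\infty$ in the coset $u_0+\mathbb G$. Given $\eps$, take $J$ and $B$ from Lemma~\ref{lem:tile}. Choose $u_1>\dots>u_J\ge2$ in the coset, at least $B$ apart, with $g(u_j)\le\Psi(u_0)+\eps$. For $u\ge u_1+B$ in the coset, apply the lemma with $\lambda_j=u-u_j$. It gives
\[
\mu=\sum_\alpha\kappa_\alpha^m\mu_\alpha+wQ',\qquad w\le2\eps,
\]
where $h_\mu(Q')=\log w$ if $w>0$. Each $u-\ell_\alpha$ is within $\eps$ of some $u_j$. By \eqref{eq:gb}--\eqref{eq:scale} and the Lipschitz property,
\[
g(u)\le\Psi(u_0)+C\eps\log(1/\eps).
\]
The lower limit is therefore a limit. The function $\Psi$ is Lipschitz and $\mathbb G$-invariant. The equi-Lipschitz functions $g(\cdot+n\ell_1)$ converge to $\Psi$ pointwise, and hence uniformly, on $[0,\ell_1]$. Thus $g(u)-\Psi(u)\to0$ as $u\to\infty$.

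\emph{Step 3: General densities.}
By \eqref{eq:mix}, \eqref{eq:scale}, and $\ell_\alpha\in\mathbb G$, every finite mixture $Q$ of measures $\mu_\alpha$ satisfies
\begin{equation}\label{eq:ls}
\limsup_{u\to\infty}\big(g_Q(u)-\Psi(u)\big)\le0.
\end{equation}
Suppose that $Q$ and $Q'$ have densities at most $\Lambda$ and total variation distance $\eps\in(0,1)$. They share a mixture component of weight $1-\eps$. So \eqref{eq:gb} and \eqref{eq:mix} give
\[
|g_Q-g_{Q'}|\le H_2(\eps)+\eps\big(2C+\log(\Lambda/\eps)\big),
\]
where $H_2$ is the binary entropy function.

Now let $Q$ have a density bounded by $\Lambda$. Normalize $\sum_\alpha Q(\K_\alpha)\mu_\alpha$, where the sum runs over a packing from Lemma~\ref{lem:tile}, and let $\eps\to0$ and $\lambda_1\to\infty$. These mixtures have uniformly bounded densities and converge to $Q$ in total variation. Indeed, averaging over the cylinders is a contraction on $L^1(\mu)$ that converges to the identity on continuous functions. Hence \eqref{eq:ls} holds for all bounded densities.

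For the reverse inequality, write $\mu=wQ+(1-w)Q''$ with $w=1/(2\Lambda)$. The density of $Q''$ is bounded, and $g\le wg_Q+(1-w)g_{Q''}$. Step 2 and \eqref{eq:ls} for $Q''$ give $\liminf(g_Q-\Psi)\ge0$. So $g_Q-\Psi\to0$.

For a general $P$ with finite $h_\mu(P)$ and unbounded density $f$, let $Q$ be $P$ conditioned on $\{f\le\Lambda\}$, and let $\eps=P(f>\Lambda)$. Then \eqref{eq:gb} and \eqref{eq:mix} give
\[
|g_P-(1-\eps)g_Q|\le H_2(\eps)+C\eps+\eps\log\frac1\eps+\int_{\{f>\Lambda\}}\log f\dd P,
\]
which tends to zero as $\Lambda\to\infty$. Hence $g_P(u)-\Psi(u)\to0$.

\emph{Step 4: The R-D function.}
In \eqref{eq:leg}, the values $s\le1$ contribute at most $F_P(1)$, so they are irrelevant for small $D$. Substituting $s=e^z/D$ gives
\[
R(D)=h_\mu(X)+a\log\frac1D+\sup_{z\ge\log D}\big(az-e^z+g_P(z-\log D)\big).
\]
As $g_P$ is bounded, $z$ can be restricted to a compact interval that does not depend on $D$. The theorem follows with
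\[
\Pi(v)=\max_{z\in\R}\big(az-e^z+\Psi(z-v)\big).
\]
If some ratio $\log\kappa_i/\log\kappa_j$ is irrational, then $\mathbb G=\R$ and $\Pi$ is constant.\qed

\end{document}
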